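\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\su}{s}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\slk}{sl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:three}}
\newtheorem*{thmB}{Theorem~\ref{thm:two}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A short proof of the upper bounds on contact surgery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre, Kegel and Onaran proved that the contact surgery number of a contact $3$-manifold exceeds the topological surgery number by at most three. We give a short proof, which treats tight and overtwisted structures, and integer and rational coefficients, by a single construction. It passes through the $0$-surgery on the trefoil, where a suitable Euler class is carried by only two contact structures.

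With one further step we lower the constant from three to two. This is optimal and answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lickorish and Wallace, every $3$-manifold $M$ is the result of Dehn surgery on a link in $S^3$. The least possible number of components of such a link is Auckly's \textbf{surgery number} $\su(M)$~\cite{Au97}. We write $\su_\Z(M)$ when only integer coefficients are allowed.

Ding and Geiges~\cite{DG04} showed that every contact $3$-manifold likewise results from contact surgery on a Legendrian link in $(S^3,\xist)$. Here a \textbf{contact $r$-surgery}, for $r\in\Q\setminus\{0\}$, replaces a standard neighborhood of a Legendrian knot by some tight solid torus whose meridian has slope $r$ with respect to the contact framing. Etnyre, Kegel and Onaran~\cite{EKO} introduced the corresponding measures of complexity.

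\begin{defi}
The \textbf{contact surgery number} $\cs(M,\xi)$ is the least number of components in a contact surgery diagram of $(M,\xi)$ in $(S^3,\xist)$. Subscripts restrict the diagrams:
\begin{itemize}
\item for $\cs_{\pm1}$, every contact coefficient is $+1$ or $-1$;
\item for $\cs_{L}$, one contact coefficient may be $+1$ and the others are negative;
\item for $\cs_{L,\pm1}$, both restrictions apply.
\end{itemize}
\end{defi}

\subsection{Inequalities}
The main result of~\cite{EKO}, as stated in the introduction of that paper, is the following.

\begin{thm}[Etnyre--Kegel--Onaran]\label{thm:EKO}
Every contact $3$-manifold $(M,\xi)$ satisfies
\begin{align*}
\cs_{\pm1}(M,\xi)&\leq \su_\Z(M)+3,\\
\cs_{L,\pm1}(M,\xi)&\leq \su_\Z(M)+4,\\
\cs(M,\xi)&\leq \su(M)+3.
\end{align*}
\end{thm}

Our purpose is to give a simpler proof. Since $\cs_{\pm1}\leq\cs_{L,\pm1}$ and $\cs\leq\cs_L$, all three inequalities follow from the next statement.

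\begin{thmA}
Every contact $3$-manifold $(M,\xi)$ satisfies
\[
\cs_{L,\pm1}(M,\xi)\leq \su_\Z(M)+3
\quad\text{and}\quad
\cs_{L}(M,\xi)\leq \su(M)+3.
\]
\end{thmA}

Question~1.3 of~\cite{EKO} asks whether $\cs(M,\xi)-\su(M)$ can equal $3$. A supplement to our proof shows that it cannot.

\begin{thmB}
Every contact $3$-manifold $(M,\xi)$ satisfies
\[
\cs_{\pm1}(M,\xi)\leq \su_\Z(M)+2
\quad\text{and}\quad
\cs(M,\xi)\leq \su(M)+2.
\]
\end{thmB}

For overtwisted $\xi$, these two bounds are in~\cite[Proposition~6.8]{EKO}; for tight $\xi$ they appear to be new. The constant $2$ is optimal, since~\cite{EKO} exhibits contact structures on $S^3$ with $\cs=2$. Section~6 of~\cite{EKO} also lists variants of Theorem~\ref{thm:EKO} for diagrams with unknotted components. We do not reprove those variants, as our construction does not control knot types.

\subsection{The method and earlier work}
The proof in~\cite{EKO} passes through the overtwisted contact structures on $S^3$. There are infinitely many of these, and a two-component diagram is found for each by computing $d_3$-invariants of two families of links. Rational coefficients require a second argument, which realizes all $spin^c$ structures on $M$. It rests on a surgery formula for Gompf's $\Gamma$-invariant, on continued fractions, and on following spin structures through Kirby moves. The later bound on contact surgery distance by Kegel, Nonino and Yadav~\cite{KNY} is also based on computing homotopical invariants.

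We avoid these computations by passing through another manifold, the $0$-surgery $Y$ on the right-handed trefoil. It contains a torus $T$, and \emph{only two} contact structures on $Y$ have Euler number $2$ on $T$. One contact $(+1)$-surgery leads from $(M,\xi)$ to an overtwisted structure on $M\#Y$ with this Euler number. There we undo a smooth surgery description of $M$, working away from $T$. However this is done, we arrive at one of those two structures on $Y$, so nothing has to be computed.

The use of $Y$ is the new ingredient. Realizing smooth surgeries by contact surgeries in an overtwisted manifold and then reversing them is a known technique, see~\cite{EH02,DGS04,Pl12}, and it is how~\cite{EKO} treats integer coefficients. For rational coefficients we cut inside a large neighborhood of a transverse knot, as in admissible transverse surgery~\cite{BE13}.

\section*{Conventions}
Unless they are solid tori or balls, $3$-manifolds are closed and connected. They are oriented, and contact structures are positive and cooriented. The curve $p\mu+q\lambda$ has slope $p/q$, where $\mu$ is a meridian and $\lambda$ a longitude. Thus if the contact framing of a knot has slope $t$, surgery with slope $r$ has contact coefficient $r-t$. We write $\xi_k$, $k\in\Z$, for the overtwisted structure on $S^3$ with $d_3(\xi_k)-d_3(\xist)=k$. For background see~\cite{Ge08}. No result of~\cite{EKO} is used in the proofs.

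\section{Contact surgery and solid tori}\label{sec:tori}

This section collects standard material. For $0<a<\pi$ consider the solid torus
\[
S_a=\{u\leq a\}\subset S^1\times\R^2
\quad\text{with the contact structure}\quad
\ker(\cos u\,d\theta+\sin u\,d\varphi),
\]
where $\theta\in S^1$, the pair $(\rho,\varphi)$ denotes polar coordinates, and $u=\rho^2$. It is tight. The torus at level $u$ has a linear characteristic foliation of slope $-\cot u$, so every non-meridional slope occurs for exactly one $u\in(0,\pi)$. If $-\cot a$ is rational, an arbitrarily small perturbation makes $\partial S_a$ convex with two dividing curves of that slope. We make this perturbation tacitly when we cut along such a torus.

A tight solid torus with convex boundary and two dividing curves of integer slope $t$ is a standard neighborhood of a Legendrian knot with contact framing $t$~\cite{Ka97,Ho00}. This applies to $S_b$ if $-\cot b=t$. Hence every standard neighborhood of a Legendrian knot with contact framing $t$, however thin, contains a concentric copy of $S_a$ whenever $-\cot a<t$.

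\begin{lem}[Cancellation Lemma, Ding--Geiges~\cite{DG01,DG04}]\label{lem:cancel}
The solid torus glued in by a contact $(\pm1)$-surgery is a standard neighborhood of a Legendrian knot, the dual knot. Contact $(\mp1)$-surgery on the dual knot restores the original contact manifold.\qed
\end{lem}

\begin{lem}\label{lem:compose}
Suppose that $(M,\xi)$ is obtained from $(S^3,\xist)$ by $k$ successive contact $(\pm1)$-surgeries on knots, followed by contact surgery on an $m$-component Legendrian link. Then $(M,\xi)$ has a diagram with $k+m$ components and the same contact coefficients.
\end{lem}

\begin{proof}
After a small Legendrian isotopy, the link misses the dual knot of the $k$-th surgery, and hence a thin standard neighborhood of that knot. As standard neighborhoods can be shrunk by contact isotopies, we may assume that the link misses the glued-in solid torus. It is then already present before the $k$-th surgery, and forms an $(m+1)$-component link with the $k$-th surgery knot. Now use induction on $k$.
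\end{proof}

\begin{lem}\label{lem:thick}
Let $J$ be a framed link and $K$ a Legendrian knot in an overtwisted contact manifold, and let $0<a<\pi$. After a smooth isotopy of $J$, its components have disjoint framed tubular neighborhoods that are copies of $S_a$ and miss $K$.
\end{lem}

\begin{proof}
Move $J$ off a ball containing an overtwisted disk and make it Legendrian. The ball contains arbitrarily many disjoint parallel overtwisted disks, whose boundaries have $\tb=0$. The Legendrian connected sum of a component of $J$ with one of these boundaries preserves the smooth link type and raises the contact framing by one. So we can make all contact framings larger than $-\cot a$. Now perturb $J$ off $K$ and choose disjoint standard neighborhoods missing $K$. Each contains a copy of $S_a$.
\end{proof}

\section{The \texorpdfstring{$0$}{0}-surgery on the trefoil}\label{sec:Y}

We need two classical theorems.

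\begin{thm}[Eliashberg~\cite{El89,El92}]\label{thm:El}\leavevmode
\begin{itemize}
\item[(1)] Overtwisted contact structures that are homotopic as oriented plane fields are isotopic.
\item[(2)] The Euler class of a tight contact structure vanishes on every embedded torus.
\end{itemize}
\end{thm}

The group $\pi_3(S^2)=\Z$ acts on the homotopy classes of oriented plane fields on a $3$-manifold by modification in a ball. With a suitable choice of generator, $k$ acts as connected sum with $(S^3,\xi_k)$.

\begin{thm}[Pontryagin~\cite{Po41}, see {\cite[Section~4]{Go98}}]\label{thm:Po}
Let $Y$ be a $3$-manifold with $H^2(Y;\Z)\cong\Z$, and let $\eta$ be an oriented plane field whose Euler class is $d$ times a generator. The homotopy classes of plane fields with this Euler class form a single $\Z$-orbit, with stabilizer $d\Z$.
\end{thm}

Let $A\subset(S^3,\xist)$ be obtained from the Legendrian right-handed trefoil with $\tb=1$ and $\rot=0$ by two positive stabilizations. Then $\tb(A)=-1$ and $\rot(A)=2$. Let $(Y,\eta)$ be the result of contact $(+1)$-surgery on $A$.

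The smooth coefficient of this surgery is $0$. So $H^2(Y;\Z)\cong\Z$, and $H_2(Y;\Z)$ is generated by the torus $T$ obtained by capping off a genus one Seifert surface of $A$. The Euler class of $\eta$ is Poincar\'e dual to $\rot(A)$ times the meridian of $A$~\cite[Section~3]{DGS04}. With the appropriate orientation of $T$ we thus have
\[
\langle\e(\eta),[T]\rangle=2.
\]
Finally, put $(Y,\eta')=(Y,\eta)\#(S^3,\xi_1)$.

\begin{lem}\label{lem:Y}\leavevmode
\begin{itemize}
\item[(1)] Every contact structure $\zeta$ on $Y$ with $\langle\e(\zeta),[T]\rangle=2$ is isotopic to $\eta$ or to $\eta'$. Even elements of $\pi_3(S^2)$ fix these two classes, and odd elements exchange them.
\item[(2)] $(Y,\eta')$ is obtained from $(Y,\eta)$ by one contact $(-1)$-surgery.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Theorem~\ref{thm:El}, every such $\zeta$ is overtwisted, and is therefore determined by its homotopy class. Its Euler class equals $\e(\eta)$, which is twice a generator. Apply Theorem~\ref{thm:Po} with $d=2$.

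(2) Contact $(+1)$-surgery on a Legendrian unknot with $\tb=-2$ in a Darboux ball effects a connected sum with $(S^3,\xi_1)$~\cite{DGS04}. By (1) it turns $\eta'$ into $\eta$. Reverse it by the Cancellation Lemma.
\end{proof}

\section{Upper bounds on contact surgery numbers}\label{sec:bounds}

The following proposition is the whole construction.

\begin{prop}\label{prop:main}
Let $M$ be obtained by surgery on $L_1\cup\dots\cup L_n\subset S^3$ with coefficients $r_1,\dots,r_n\in\Q$, and choose integers $t_i\neq r_i$. For every contact structure $\xi$ on $M$ there is $\zeta\in\{\eta,\eta'\}$ such that $(M,\xi)$ is obtained from $(Y,\zeta)$ by contact surgery on an $(n+1)$-component Legendrian link with contact coefficients
\[
r_1-t_1,\ \dots,\ r_n-t_n,\ -1.
\]
\end{prop}

\begin{proof}
Let $V_1,\dots,V_n\subset M$ be the surgery solid tori. We name slopes on $\partial V_i$ using the meridian and Seifert longitude of $L_i$. Thus the meridian of $V_i$ has slope $r_i$, and refilling every $\partial V_i$ along the slope $\infty$ gives $S^3$.

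Perform contact $(+1)$-surgery on a copy of $A$ in a Darboux ball away from the $V_i$. The result is
\[
N=(M,\xi)\#(Y,\eta),
\]
and contact $(-1)$-surgery on the dual knot $K\subset N$ restores $(M,\xi)$. The torus $T$ lies in $N$, misses the $V_i$, and has Euler number $2$. In particular $N$ is overtwisted.

Apply Lemma~\ref{lem:thick} to $K$ and the cores of the $V_i$, with any framings. The slope $t_i$ is not the meridian of $V_i$, so for $a$ close to $\pi$ it occurs on a concentric torus in the $i$-th copy of $S_a$. After moving the $V_i$ by a smooth ambient isotopy, we may therefore assume that each $V_i$ is tight, misses $K$, and has convex boundary with two dividing curves of slope $t_i$. We move $T$ by the same isotopy, so that it still misses the $V_i$.

Since $t_i$ is an integer, these dividing curves are longitudes for the filling along the slope $\infty$. Hence we can replace each $V_i$ by the standard neighborhood of a Legendrian knot $\Lambda_i$ with meridian of slope $\infty$ and contact framing $t_i$. This produces a contact structure $\zeta$ on $S^3\#Y=Y$. Nothing has changed near $T$, so $\langle\e(\zeta),[T]\rangle=2$. By Lemma~\ref{lem:Y}, $\zeta$ is isotopic to $\eta$ or $\eta'$.

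As $K$ misses the $V_i$, we have a Legendrian link $\Lambda_1\cup\dots\cup\Lambda_n\cup K$ in $(Y,\zeta)$. Putting back the tight solid torus $V_i$ is a contact $(r_i-t_i)$-surgery on $\Lambda_i$. These surgeries recover $N$, and contact $(-1)$-surgery on $K$ then recovers $(M,\xi)$.
\end{proof}

\begin{thm}\label{thm:three}
Every contact $3$-manifold $(M,\xi)$ satisfies
\[
\cs_{L,\pm1}(M,\xi)\leq \su_\Z(M)+3
\quad\text{and}\quad
\cs_{L}(M,\xi)\leq \su(M)+3.
\]
\end{thm}

\begin{proof}
Take an integer surgery description of $M$ with $n=\su_\Z(M)$ components, or a rational one with $n=\su(M)$ components. Apply Proposition~\ref{prop:main} with $t_i=\lfloor r_i\rfloor+1$. All $n+1$ contact coefficients are negative, and in the integer case they all equal $-1$. By Lemma~\ref{lem:Y}(2), the manifold $(Y,\zeta)$ is obtained from $(S^3,\xist)$ by the contact $(+1)$-surgery on $A$ and at most one contact $(-1)$-surgery. Lemma~\ref{lem:compose} now gives a diagram of the required kind with at most $n+3$ components.
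\end{proof}

This completes the proof of Theorem~\ref{thm:EKO}.

\section{The optimal constant}\label{sec:two}

The third extra component was needed only when $\zeta=\eta'$. We can avoid this case by changing the sign of one contact coefficient. For a related exchange between the sign of a contact $(\pm1)$-surgery and a summand $(S^3,\xi_1)$, see Kegel and Onaran~\cite{KO}.

\begin{lem}\label{lem:parity}
In Proposition~\ref{prop:main} suppose that $n\geq1$, fix $t_2,\dots,t_n$, and let $t^-<r_1<t^+$ be integers. For one of the choices $t_1=t^-$ and $t_1=t^+$ we can achieve $\zeta=\eta$.
\end{lem}

\begin{proof}
Carry out the construction for both choices, with the same $V_2,\dots,V_n$ and the same copy of $S_a$ around the core of $V_1$, where $a$ is so large that both slopes $t^\pm$ occur. On the circle of slopes with $r_1$ removed, $\infty$ lies between $t^+$ and $t^-$. So these three slopes occur at levels $0<u_1<u_\infty<u_2<\pi$, where $u_\infty$ belongs to $\infty$. Let $\zeta_j$ be the structure on $Y$ obtained with $V_1=S_{u_j}$.

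We describe the new solid tori explicitly. For $c\equiv u_\infty \pmod\pi$ and $d>c$, let $S[c,d]$ be obtained from
\[
\big(T^2\times[c,d],\ \ker(\cos u\,d\theta+\sin u\,d\varphi)\big)
\]
by collapsing each characteristic circle at the level $u=c$ to a point. This is a contact cut~\cite{Le01}. The result is a solid torus whose meridian is that of $L_1$. If $d-c<\pi$, a linear change of coordinates on $T^2$ and a reparametrization of $u$ identify it with some $S_b$, so it is tight.

In particular $S[u_\infty-\pi,u_1]$ and $S[u_\infty,u_2]$ are tight and have longitudinal boundary slopes. They can thus serve as the standard neighborhoods that replace $S_{u_1}$ and $S_{u_2}$. With these choices $\zeta_1$ and $\zeta_2$ agree outside the torus $u=u_2$, and inside it they are given by
\[
S[u_\infty-\pi,u_2]\quad\text{and}\quad S[u_\infty,u_2],
\]
respectively. In other words, $\zeta_1$ is obtained from $\zeta_2$ by a simple Lutz twist along the transverse core $C$ of this solid torus.

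The knot $C$ is a copy of $L_1$ in the first summand of $S^3\#Y$, so the twist takes place in a ball $B$. Its effect is given by the usual Pontryagin--Thom argument, cf.~\cite[Section~4.3]{Ge08}. Trivialize $TB$ by a trivialization of $\zeta_2|_B$ and a normal vector. Then the Gauss map of $\zeta_2$ is constant. The Gauss map of $\zeta_1$ takes the antipodal value exactly along $C$, and the induced framing of $C$ is the one given by the trivialization of $\zeta_2|_B$. Hence the two plane fields differ by $\pm\slk(C)\in\pi_3(S^2)$, where $\slk$ is the self-linking number. This number has the parity of the Euler characteristic of a Seifert surface of $C$, so it is odd. By Lemma~\ref{lem:Y}(1), one of $\zeta_1,\zeta_2$ is isotopic to $\eta$.
\end{proof}

\begin{thm}\label{thm:two}
Every contact $3$-manifold $(M,\xi)$ satisfies
\[
\cs_{\pm1}(M,\xi)\leq \su_\Z(M)+2
\quad\text{and}\quad
\cs(M,\xi)\leq \su(M)+2.
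\]
\end{thm}

\begin{proof}
Take a minimal integer or rational surgery description of $M$, with $n$ components. Suppose first that $n\geq1$. Apply Lemma~\ref{lem:parity} with $t^-=\lceil r_1\rceil-1$, $t^+=\lfloor r_1\rfloor+1$, and $t_i=\lfloor r_i\rfloor+1$ for $i\geq2$. Then $(M,\xi)$ is obtained by contact surgery on an $(n+1)$-component link in $(Y,\eta)$, with coefficients $\pm1$ in the integer case. Lemma~\ref{lem:compose} gives a diagram with $n+2$ components.

If $n=0$, then $M=S^3$, and $\xi$ is $\xist$ or one of the $\xi_k$~\cite{El89,El92}. The structure $\xist$ needs no surgery. For even $k$, contact $(+1)$-surgery on a local copy of $A$ turns $(S^3,\xi_k)$ into $(S^3,\xi_k)\#(Y,\eta)$, which is $(Y,\eta)$ by Lemma~\ref{lem:Y}(1). Lemmas~\ref{lem:cancel} and~\ref{lem:compose} then give a two-component $(\pm1)$-diagram. For odd $k$, the structure $\xi_k$ arises from $\xist$ by a simple Lutz twist along a transverse knot of self-linking number $-k$. Ding, Geiges and Stipsicz~\cite{DGS05} showed that such a twist is a contact $(+1)$-surgery on a two-component link.
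\end{proof}

\end{document}
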